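# No Insensitive Phase in the Fuse Network

Claude

*Autonomous unpublished manuscript*

We prove that the two-dimensional fuse network, with thresholds that have a lower cutoff and a power law tail, is sensitive for every value of the tail exponent. The transition reported at the exponent 0.16 is therefore absent in large lattices. On an $L\times L$ lattice, removing one fuse brings down at least of order $L$ others at a voltage that leaves the unperturbed copy intact. This avalanche disappears only when the exponent is as small as $1/\ln L$. Under an added noise of amplitude $\delta$, the first $o(L^{1/5})$ failures of two copies are either identical or disjoint, and we find the exact limiting probability of each outcome as a function of $\delta L^2$. For fixed $\delta$, the order parameter that compares the final cracks stays away from zero. Under a relative noise, the point of final rupture is unpredictable.

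---

A workshop that delivers nominally identical parts would like to break one of them and learn where the others will break. How tight must its tolerance be? Batrouni, Hansen and Ristow [1] put this question to the fuse model of de Arcangelis, Redner and Herrmann [2]. Their simulations indicated that a sufficiently broad distribution of strengths makes the network insensitive to small differences between samples, and that this phase ends at a second order transition. In this letter we show analytically that there is no such phase. We find how the disorder needed to stop the growth of a defect increases with the lattice size, determine the tolerance within which the onset of breakdown is reproducible, and then turn to the final crack.

We use the lattice of Ref. [1]. The nodes are the integer points $(x,y)$ with $x+y$ even, $x$ taken modulo $2L$, and $0\le y\le L$. Unit resistors join $(x,y)$ to $(x\pm1,y+1)$, giving $N=2L^2$ bonds in $L$ layers. The bus bars $y=0$ and $y=L$ are held at potentials $0$ and $\sigma L$, and we call $\sigma$ the load. The thresholds are independent, $t=r^D$ with $r$ uniform on $(0,1)$ and $D<0$, so that
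$$\Pr(t>s)=s^{-\phi}\quad(s\ge1),\qquad \phi=1/|D|.\tag{1}$$
When a set $F$ of bonds has been removed, let $g_f$ be the potential difference across bond $f$ at unit load, upper end minus lower end. The next fuse to blow is the intact bond that minimizes $t_f/|g_f|$, and the minimum is the load at which it blows. Distances are measured between bond centres. The symbols $c$ and $C$ denote positive constants whose values may change from line to line.

Ref. [1] extrapolated the sensitivity transition to $D_c=-6.2\pm1.0$ and linked it to a localization transition found earlier [3]. Later work has cast doubt on transitions at finite disorder. Moreira *et al.* [4] found numerically that strong-disorder behaviour holds only below a crossover length, and Shekhawat, Zapperi and Sethna [5] gave a scaling theory in which nucleation always prevails. A size-dependent boundary between brittle and ductile behaviour already appears in Kahng *et al.* [6]. The mechanism we exploit is also known. A blown fuse acts as a dipole [7], and its $1/r^2$ field makes the mean number of fuses it overloads grow as $\ln L$. This estimate is in Ref. [5], and the same count underlies the stability bounds for amorphous solids [8]. Such counts treat each failure as an isolated source. They do not say what happens once the cracks interact and screen each other, and they do not compare two copies. We know of no rigorous result on sensitivity in this model.

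Following Ref. [1], we perturb the network in two ways. In the first, one bond $e$ is unbreakable in copy $A$ and is removed at the outset in copy $B$. The network is called *sensitive* if this difference grows. In the second, the thresholds $t_f$ of one copy become
$$t'_f=t_f+\delta\,\xi_f\tag{2}$$
in the other, where the $\xi_f$ are independent and uniform on $(0,1)$.

We begin with the single bond. Copy $B$ undergoes the breakdown *seeded* at $e$, which does not involve $t_e$. Let $F_1=\{e\}\subset F_2\subset\cdots$ be its successive sets of removed bonds, and let $\sigma_k$ be the load needed to pass from $F_k$ to $F_{k+1}$. Let $M$ be the first $k$ with $\sigma_k\ge1$, or the total number of failures if there is no such $k$. At unit load copy $A$ is still intact, while copy $B$ has lost $M$ fuses.

**Theorem 1.** *There are absolute constants $c,C$ such that, for every $D<0$, every seed and $1\le k\le cL$,*
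$$\Pr(M=k)\le\Big[2\,(8k/L)^{c/|D|}\Big]^k,\qquad \Pr(M=1)\ge L^{-C/|D|}.\tag{3}$$
*In particular, for each fixed $D$ there is an $\eta>0$ with $\Pr(M\ge\eta L)\to1$. If $D$ varies with $L$, then $\Pr(M\ge\sqrt L)\to1$ when $|D|/\ln L\to0$, and $\Pr(M=1)\to1$ when $|D|/\ln L\to\infty$.*

The proof compares two bounds on the *exposure*
$$H(F,\sigma)=\phi\sum_{f\notin F}\ln^+(\sigma|g_f|),\qquad \ln^+=\max(\ln,0).$$
For a fixed $F$, the probability that all remaining fuses withstand the load $\sigma$ is $e^{-H}$. We show that the breakdown can accumulate an exposure of order one only per failure, whereas any $k$ removed bonds at unit load produce an exposure of order $\phi k\ln(L/k)$.

For the first bound, let $m_f^{(k)}$ be the larger of $1$ and the highest current that $f$ has carried in steps $1,\dots,k$, with $m_f^{(0)}=1$. The history of these steps constrains each surviving bond only by $t_f>m_f^{(k)}$. Given the history, the ratios $t_f/m_f^{(k)}$ are thus independent and again have the law (1). Given the first $k-1$ steps, it follows that
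$$\Pr(\sigma_k>\sigma)=e^{-Z(\sigma)},\qquad Z(\sigma)=\phi\sum_{f\notin F_k}\ln^+\!\big(\sigma|g_f|/m_f^{(k-1)}\big).$$
The function $Z$ rises continuously from $0$ to $\infty$, so $Z_k=Z(\sigma_k)$ is exponential with unit mean and independent of the past. Since $Z_k=\phi\sum_{f\notin F_k}\ln(m_f^{(k)}/m_f^{(k-1)})$, we have $H(F_k,\sigma_k)\le Z_1+\dots+Z_k$. Markov's inequality, applied to the exponential of half this sum, gives
$$\Pr\big(H(F_k,\sigma_k)\ge s\big)\le2^ke^{-s/2}.\tag{4}$$

The second bound is deterministic. Let $F$ be any set of $k<2L$ bonds that can occur during breakdown, and put
$$u_f=g_f-1,\qquad P=\sum_{e\in F}g_e .$$
The field $u$ is the gradient of a function that vanishes on both bars. Its sum over all bonds is therefore zero, and Kirchhoff's current law gives $\sum_{f\notin F}g_fu_f=0$. Hence
$$\sum_{f\notin F}g_f=N-P,\qquad\sum_{f\notin F}u_f^2=P-k,\tag{5}$$
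and in particular $P\ge k$. Each layer carries the same total current $(N-P)/L=2L-P/L$. For any union $J$ of layers this implies
$$\sum_{f\in J\setminus F}u_f\ge-P.\tag{6}$$

We now show that $|u|$ has a large sum, however the bonds of $F$ are arranged. Reflect the network in a bar, continuing the potential as an odd function. This gives a solution of Kirchhoff's equations on a torus of side $2L$, with a set $\tilde F$ of $2k$ bonds removed. Each bond $f$ is a diagonal of a unit cell. For functions $h$ and $\psi$ on the torus, let $\Delta_fh$ be the increment of $h$ upwards along $f$, and let $\Delta^*_f\psi$ be the increment of $\psi$ from left to right along the other diagonal. The current law and the voltage law read
$$\sum_{f\notin\tilde F}g_f\,\Delta_fh=0,\qquad\sum_{\text{all }f}g_f\,\Delta_f^*\psi=0 .$$
Put $W_f=\Delta_fh-\Delta_f^*\psi$. The same two laws for the intact network give $\sum_fW_f=0$. If $\Delta_fh=\Delta_f^*\psi=K$ on every bond of $\tilde F$, then $W$ vanishes on $\tilde F$, and we obtain
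$$\sum_{f\notin\tilde F}W_fu_f=2KP.\tag{7}$$

To make $K$ large while $W$ stays bounded, we borrow the ball construction that Jerrard and Sandier devised for Ginzburg–Landau vortices [9]. Fix $R$ with $4k<R\le L/2$, and let $K=\ln(R/4k)$. Place a disc of radius 2 at the centre of each bond of $\tilde F$. Whenever two discs meet, replace them by a disc that contains both and whose radius is the sum of theirs. Between mergers, dilate all discs about their centres at a common exponential rate. Stop when the radii add up to $R$.

The discs sweep out finitely many disjoint annuli $a<|z-z_0|<b$, where $z=x+iy$ and $a\ge2$. For each annulus, a cell of $\tilde F$ lies either in its hole or outside it. The values of $\ln(b/a)$ for the annuli surrounding such a cell add up to $K$. For each annulus let $\chi(r)$ equal $\ln(b/a)$ for $r\le a$, $\ln(b/r)$ for $a\le r\le b$, and $0$ for $r\ge b$. Define
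$$\psi+ih=\sum_{\text{annuli}}(z-z_0)\,\chi(|z-z_0|).$$
Then $\Delta_fh=\Delta_f^*\psi=K$ on $\tilde F$, as required.

Consider the cell of a bond $f$, with centre $z_f$. One annulus contributes to $|W_f|$ at most $1+2|z_f-z_0|$ times the oscillation of its $\chi$ over the cell. This is at most $4\ell$, where $\ell$ is the length of the interval of radii in $[a,b]$ attained in the cell. Each circle with such a radius has an arc of length 2 within distance 2 of $z_f$. The annulus therefore covers an area of at least $2\ell$ in the disc of radius 2 about $z_f$. The annuli are disjoint, so $\sum\ell\le2\pi$ and $|W_f|\le8\pi$.

Moreover, $W$ vanishes on cells that do not meet the final discs, and these discs meet at most $3R$ layers. Folding the torus back and using (7), we find a union $J$ of at most $3R$ layers with
$$\sum_{f\in J\setminus F}|u_f|\ge\frac{KP}{8\pi}.\tag{8}$$

Suppose now that $\ln\sigma\ge-P/RL$. With $u^+=\max(u,0)$ we have
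$$\ln^+(\sigma|g_f|)\ge u_f^+-\tfrac12u_f^2-P/RL.$$
Sum this over $J\setminus F$, which has at most $6RL$ bonds, and use (5), (6) and (8). The result is
$$H(F,\sigma)\ge\phi P\Big(\frac K{16\pi}-7\Big).$$
This is at least $\phi kK/100$ once $K$ exceeds an absolute constant. Write $P_k$ for the value of $P$ at $F_k$. Comparison with (4) gives
$$\Pr\Big(\ln\sigma_k\ge-\frac{P_k}{RL}\Big)\le\Big[2\,(4k/R)^{\phi/200}\Big]^k\qquad(Ck\le R\le L/2).\tag{9}$$
Fewer than $2L$ failures cannot cut the network, so $M=k$ implies $\sigma_k\ge1$. Taking $R=L/2$ proves the first inequality in (3).

For the second inequality we need an upper bound on the field. A fuse blows only if it carries current, so no node is ever cut off from both bars. With each bar regarded as one node, the intact bonds thus form a connected planar graph. Both ends of a bond $e\in F$ lie on one of its faces, which has at most $4(k+1)$ sides. Summing $u$ along this face and using (5) gives $u_e^2\le4(k+1)(P-k)$. Since $P\ge k$, it follows that $\sum_{e\in F}|g_e|\le CkP$. For $k=1$, where $u_e=P-1$, it also follows that $P\le C$.

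On the torus, let $Y$ be the orthogonal projection onto gradients. Kirchhoff's laws give $u_f=\sum_{e\in\tilde F}Y(f,e)g_e$. Among bonds of given orientations, $Y(f,e)$ is discrete harmonic in each variable away from the diagonal. The central value of a function harmonic in a ball of radius $d$ is an average with weights at most $C/d^2$. To see this, average over the radii between $d/2$ and $d$ the exit distributions of random walk, each of which is at most $C/d$ pointwise [10]. Applying this in both variables writes $Y(f,e)$ as a matrix element of $Y$ between two vectors of norm at most $C/\mathrm{dist}(f,e)$. As $\|Y\|=1$, we conclude that
$$|u_f|\le\frac{CkP}{\mathrm{dist}(f,F)^2}\qquad(f\notin F).\tag{10}$$
For $k=1$ this gives $H(\{e\},1)\le\phi\sum_{f\ne e}|u_f|\le C\phi\ln L$. Since $\Pr(M=1)=e^{-H(\{e\},1)}$, the second inequality in (3) follows.

For fixed $D$, choose $\eta$ so that the bracket in (3) is at most $1/2$ for $k\le\eta L$. Each term tends to zero, so their sum does too. If $|D|/\ln L\to0$, the bracket tends to zero uniformly for $k\le\sqrt L$. The last assertion is immediate from (3), and Theorem 1 is proved.

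So far we have compared the copies at equal voltage. We now compare them after equally many failures, and ask where the damage lies. From here on $D$ is fixed, and constants may depend on it.

**Theorem 2.** *Let $D<0$ and $1\le n=o(L^{1/5})$, and list the first $n$ failures of each copy.*

*(a) If the copies differ in one bond, the lists are disjoint with probability tending to one.*

*(b) If they differ by the noise (2), with $0<\delta\le1$ and $2\delta L^2/|D|\to\lambda\in[0,\infty]$, then with probability tending to one the lists are either identical or disjoint, and*
$$\Pr(\text{identical})\to\int_0^1e^{-\lambda\xi^2/2}\,d\xi .\tag{11}$$

The tolerance is therefore of order $|D|/L^2$. The disorder enters only through $\lambda$, and nothing happens at any particular $D$.

We first confine the seeded breakdown. Let $\Lambda\to\infty$ so slowly that $\Lambda n^5/L\to0$, and take $R=\Lambda n$. Summing (9) shows that, with probability tending to one,
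$$\ln\sigma_k<-P_k/RL\qquad\text{for all }k\le n.\tag{12}$$
By (10), any bond with $\ln|g_f|\ge P_k/2RL$ lies within $d=C\sqrt{nRL}$ of $F_k$. Under (12) the next fuse is such a bond, because its threshold exceeds 1. Hence $F_n$ lies within $\rho=nd$ of the seed, and
$$n\rho^2/N=C\Lambda n^5/L\to0.\tag{13}$$

Next we show that the noise leaves these $n$ failures unchanged if $\delta\rho^2\to0$. Suppose the clean and noisy processes with the same seed first differ at step $k$, where the noisy one selects $f$. Since $t\le t'\le(1+\delta)t$, we have
$$t_f\le(1+\delta)\,\sigma_k|g_f|\le(1+\delta)\,m_f^{(k)}.$$
For large $L$ we have $\delta\le1/2RL$. The first inequality and (12) then force $\ln|g_f|\ge P_k/2RL$, which leaves at most $Cnd^2$ candidates for $f$. Given the clean history through step $k$, each candidate satisfies $t_f\le(1+\delta)m_f^{(k)}$ with probability at most $\phi\delta$. Summing over $k\le n$ bounds the probability of a difference by $C\delta\rho^2+o(1)$.

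Call a seed $e$ *bad* if confinement fails or, in the case $\delta\rho^2\to0$, if the noise changes its first $n$ failures. This event has probability $o(1)$ uniformly in $e$, and it is independent of $(t_e,\xi_e)$.

An unseeded network first loses its weakest bond and then follows the process seeded there. Let $e_1$ and $e_1'$ be the weakest bonds of the clean and noisy copies. Except with probability $e^{-\alpha}$, each lies in the lowest fraction $\alpha/N$ of its threshold distribution. A union bound over bonds shows that each is bad with probability at most $e^{-\alpha}+\alpha\,o(1)$. Letting $L\to\infty$ and then $\alpha\to\infty$, we see that neither is bad. The same argument extends Theorem 1 to an unperturbed network: its very first avalanche has at least $\eta L$ fuses, with probability tending to one.

Part (a) now follows. The bond $e_1$ is uniformly distributed, so by (13) it lies farther than $2\rho$ from the altered bond $e$ with probability tending to one. The two lists then lie in disjoint discs about $e_1$ and $e$.

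For part (b), put $\lambda_L=\phi\delta N$ and $\lambda_*=(nN/\rho^2)^{1/2}$. Suppose first that $\lambda_L\le\lambda_*$, so that $\delta\rho^2\to0$. The copies then follow the clean processes seeded at $e_1$ and $e_1'$. If these bonds coincide, the lists are identical. If they do not, they form a uniformly distributed pair, and the lists are disjoint as in (a).

To find the probability that they coincide, let $\lambda<\infty$ and consider a bond with threshold $t=1+s/\phi N$ and noise variable $\xi$. Another bond, with noise variable $\tilde\xi$, precedes it in at least one copy if its threshold is below $t+\delta(\xi-\tilde\xi)^+$. This has probability $(s+\lambda\xi^2/2+o(1))/N$. Large $s$ may be discarded as above, so
$$\Pr(e_1=e_1')\to\int_0^1d\xi\int_0^\infty ds\;e^{-s-\lambda\xi^2/2},$$
which is (11). The event $e_1=e_1'$ shrinks as $\delta$ grows, so the limit is zero for $\lambda=\infty$.

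Suppose next that $\lambda_L>\lambda_*$, so that $n/\lambda_L\to0$. Let $F'$ be the noisy list, which depends on $t'$ alone. It suffices to show that $F'$ avoids the disc of radius $\rho$ about $e_1$. Define $s_\alpha\le C\alpha/N$ by $\Pr(t\le1+s_\alpha)=\alpha/N$.

Given $t'$, the threshold $t_e$ has density proportional to $t^{-\phi-1}$ on $[\max(1,t'_e-\delta),t'_e]$. The event $\{t_e\le1+s_\alpha,\ \xi_e\ge1/\alpha\}$ is possible only if this interval has length at least $\delta/\alpha$ and lies in $[1,3]$. Its conditional probability is thus at most $C\alpha s_\alpha/\delta$. Summing over $e\in F'$ gives
$$\Pr(e_1\in F')\le e^{-\alpha}+1/\alpha+C\alpha^2n/\lambda_L .$$
If $e\notin F'$, then $F'$ equals the list obtained with $e$ unbreakable, which is independent of $t_e$. Whenever that list meets the disc about $e$, so does $F'$. Hence
$$\Pr(e_1\notin F',\ F'\text{ meets the disc about }e_1)\le e^{-\alpha}+\frac\alpha N\sum_e\Pr(F'\text{ meets the disc about }e).$$
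The last term is at most $C\alpha n\rho^2/N$. Letting $L\to\infty$ and then $\alpha\to\infty$ completes the proof of Theorem 2.

Could two breakdowns that start differently still end in the same crack? Let $\Gamma$ and $\Gamma'$ be the final cracks, with or without their dangling ends. Each is a set of at least $2L$ blown fuses, connected through shared plaquettes. The order parameter of Ref. [1] and the mean overlap are
$$S=\frac{|\Gamma\,\triangle\,\Gamma'|}{2\max(|\Gamma|,|\Gamma'|)},\qquad Q=\Big\langle\frac{|\Gamma\cap\Gamma'|}{\sqrt{|\Gamma||\Gamma'|}}\Big\rangle .$$
They satisfy $2\langle S\rangle\ge1-Q$. An insensitive phase is one in which $S\to0$. Let $Q_0$ be the value of $Q$ for two independent, unperturbed samples.

**Theorem 3.** *Fix $D<0$ and $\delta>0$.*

*(a) For the added noise (2), $\liminf_{L\to\infty}\langle S\rangle>0$.*

*(b) For the relative noise $t'_f=t_fe^{\delta\xi_f}$, there is a $c=c(D,\delta)>0$ such that*
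$$Q\le Q_0^{\,c/\ln\ln L}+o(1).\tag{14}$$
*This holds with $\Gamma$ replaced by any nonempty set of bonds determined by the sequence of failures. In particular, for every $\epsilon>0$, the last fuses to blow in the two copies are more than $L^{1-\epsilon}$ apart with probability tending to one.*

Put $a_e=|\Gamma|^{-1/2}$ for $e\in\Gamma$ and $a_e=0$ otherwise, so that $\sum_ea_e^2=1$. Then $Q=\sum_e\langle a_e(t)a_e(t')\rangle$ and $Q_0=\sum_e\langle a_e\rangle^2$. Conditioning on $t'$ and using the Cauchy–Schwarz inequality gives
$$Q^2\le\sum_e\Big\langle\big\langle a_e(t)\,\big|\,t'\big\rangle^2\Big\rangle.\tag{15}$$
The difficulty is that noise hardly disturbs the information held in very large thresholds. Kirchhoff's laws, however, prevent most of this information from being used.

For part (a), choose an end of $e$ that is not on a bar, and let $w_e$ be the sum of the thresholds of the three other bonds there. By the current law, $e$ can blow only if $t_e\le w_e$.

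Fix $w$, and consider functions $a$ of a single threshold that vanish for $t>w$. Let $p$, $p'$ and $j$ be the densities of $t$, $t'$ and $(t,t')$. The map $a\mapsto\langle a|t'\rangle$ has squared Hilbert–Schmidt norm
$$\iint_{t\le w}\frac{j^2}{pp'}\,dt\,dt'\le\frac{w+\delta}{\delta},$$
so it attains its operator norm. That norm could be 1 only if $a(t)=b(t+\delta\xi)$ almost surely, for some $b$ and some nonzero $a$. Because the intervals $(t,t+\delta)$ overlap, such an $a$ would be constant, and hence zero. There is thus a $\gamma>0$ with $\langle\langle a|t'\rangle^2\rangle\le(1-\gamma)\langle a^2\rangle$.

Conditioning also on all $t_f$ with $f\ne e$ can only increase the term $e$ of (15). Applying the last inequality to $t_e$ whenever $w_e\le w$, we get
$$Q^2\le1-\gamma\,\big\langle\text{fraction of the bonds of }\Gamma\text{ with }w_e\le w\big\rangle .$$
There are at most $NC^m$ connected sets of $m$ bonds, and each bond enters at most six of the sums $w_e$. If half the bonds of such a set have $w_e>w$, then at least $m/12$ of its at most $3m$ neighbours have $t>w/3$. This has probability at most $8^m(w/3)^{-\phi m/12}$. For $w$ large enough, the union bound over all sets with $m\ge2L$ tends to zero. Hence $Q^2\le1-\gamma/2+o(1)$, which proves (a).

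For part (b) we first cut off the tail. Call a bond strong if $t'>t_0$. For $t_0$ large, the same count of connected sets shows that all clusters of strong bonds have at most $C\ln L$ nodes, except with probability $O(L^{-3})$. The current is a superposition of flows along directed paths from one bar to the other. A path through a strong bond must use one of the bonds leaving its cluster, and each of these carries at most $t_0$.

No current therefore reaches $t_{\max}=C'\ln L$, for a suitable $C'$. The same is true if all thresholds are truncated at $t_{\max}$, so the truncation changes neither sequence of failures. It changes $Q$ and $Q_0$ by $O(L^{-3})$, which is harmless because $Q_0\ge1/N$.

The remaining argument adapts the use of hypercontractivity to prove chaos, due to Chatterjee [11]. The variable $v=\phi\ln t$ is exponential with unit mean, and $v'=v+\kappa\xi$ with $\kappa=\phi\delta$. The truncation is at $X=\phi\ln t_{\max}=O(\ln\ln L)$. Let $T$ map a function of $\min(v',X)$ to its conditional mean given $\min(v,X)$. We need two properties of $T$.

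First, $T$ contracts functions of mean zero in $L^2$ by a factor $\theta<1$ that does not depend on $X$. It suffices to prove this without truncation. Let $p$, $p'$ and $j$ now be the densities of $v$, $v'$ and $(v,v')$. With respect to Lebesgue measure, $T$ has the kernel $j/\sqrt{pp'}$. For $v'>\kappa$ this is a convolution kernel with integral $\langle e^{\kappa\xi/2}\rangle/\langle e^{\kappa\xi}\rangle^{1/2}<1$. For $v'\le\kappa$ it is Hilbert–Schmidt. Thus $T$ is a strict contraction plus a compact operator. If its norm on functions of mean zero were 1, that norm would be attained, and overlapping intervals exclude this as before.

Second, $\|Tb\|_4\le Ce^{X/2}\|b\|_2$. Indeed $p'(v')\ge c\min(v',1)e^{-v'}$, so the Cauchy–Schwarz inequality gives $|Tb|^2\le C(e^X+|\ln v|)\|b\|_2^2$ for $v<X$. At the cutoff, $|Tb|^2=b(X)^2\le e^X\|b\|_2^2$.

Now let $\mathcal K=TT^*$, a positive semidefinite Markov operator. For $a$ of mean zero,
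$$\|\mathcal K^ma\|_4\le Ce^{X/2}\theta^{2m-1}\|a\|_2\le\tfrac12\|a\|_2$$
with $m=O(\ln\ln L)$. For a constant $\beta$ and a function $b$ of mean zero, expanding the fourth power gives $\langle(\beta+b)^4\rangle\le(\beta^2+4\|b\|_4^2)^2$. Hence $\mathcal K^m$ has norm 1 from $L^2$ to $L^4$. By Minkowski's inequality the same holds for its product over all bonds [12], which we denote by the same symbol.

The right-hand side of (15) is $\sum_e(a_e,\mathcal Ka_e)$. The spectral measures of the $a_e$ have total mass one. Jensen's inequality, followed by Hölder's, therefore gives
$$Q^{2m}\le\sum_e(a_e,\mathcal K^ma_e)\le\sum_e\|a_e\|_{4/3}\|a_e\|_2\le\sum_e\|a_e\|_1^{1/2}\|a_e\|_2^{3/2}\le Q_0^{1/4},$$
which is (14).

Finally, take for $\Gamma$ the bonds within $2L^{1-\epsilon}$ of the last fuse to blow. Translation invariance along the bars gives $Q_0\le CL^{-\epsilon}$, so $Q\to0$. But $Q$ is at least a constant times the probability that the two last fuses are within $L^{1-\epsilon}$ of each other. Theorem 3 is proved.

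Why did the simulations suggest a transition? Theorem 1 places the change in the response to a single defect at $|D|$ of order $\ln L$. Over the sizes $10\le L\le128$ used in Ref. [1], $\ln L$ changes only by a factor of about two. A drift this slow is hard to distinguish from convergence as $L^{-1/\nu}$ with the large fitted exponent $\nu=5\pm2$. We offer this as an interpretation only, since our constants are far too crude to describe lattices of that size.

To summarize, a single missing fuse causes damage of at least order $L$ at every fixed $D<0$. The onset of breakdown is reproducible when the added noise is much smaller than $|D|/L^2$, and is completely changed when it is much larger, with the crossover given by (11). For a fixed added noise, the order parameter of Ref. [1] does not tend to zero at any $D<0$, including $D<-6.2$. We have not shown that it tends to one, and our lower bound becomes small with $\delta$. Nor have we compared the final cracks when only one bond is changed. For a relative noise the conclusion is stronger. The point of final rupture cannot be predicted, and the overlap of the whole cracks vanishes provided that the overlap of independent samples decays as a power of $L$.

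**References**

[1] G. G. Batrouni, A. Hansen and G. H. Ristow, *Tolerance and sensitivity in the fuse network*, arXiv:cond-mat/9310016 (1993).

[2] L. de Arcangelis, S. Redner and H. J. Herrmann, J. Physique Lett. **46**, L585 (1985).

[3] A. Hansen, E. L. Hinrichsen, S. Roux, H. J. Herrmann and L. de Arcangelis, Europhys. Lett. **13**, 341 (1990).

[4] A. A. Moreira, C. L. N. Oliveira, A. Hansen, N. A. M. Araújo, H. J. Herrmann and J. S. Andrade, Phys. Rev. Lett. **109**, 255701 (2012).

[5] A. Shekhawat, S. Zapperi and J. P. Sethna, Phys. Rev. Lett. **110**, 185505 (2013).

[6] B. Kahng, G. G. Batrouni, S. Redner, L. de Arcangelis and H. J. Herrmann, Phys. Rev. B **37**, 7625 (1988).

[7] M. Barthelemy, R. da Silveira and H. Orland, *The random fuse network as a dipolar magnet*, arXiv:cond-mat/0106012 (2001).

[8] J. Lin, A. Saade, E. Lerner, A. Rosso and M. Wyart, EPL **105**, 26003 (2014); M. Müller and M. Wyart, Annu. Rev. Condens. Matter Phys. **6**, 177 (2015).

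[9] R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); E. Sandier, J. Funct. Anal. **152**, 379 (1998).

[10] G. F. Lawler, *Intersections of Random Walks* (Birkhäuser, Boston, 1991), Lemma 1.7.4.

[11] S. Chatterjee, *Superconcentration and Related Topics* (Springer, Cham, 2014).

[12] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Chapters 9 and 10.
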